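\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf The sharp arithmetic condition for Anderson localization over circle maps with singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be a multicritical circle map, or a circle map with a break, with irrational rotation number. Consider the discrete Schr\"odinger operators with potentials $V(T^{n}x)$. We prove that one explicit series decides whether these operators can have point spectrum. If the series diverges, then for every H\"older function $V$, however large, almost every operator has no eigenvalues and the Lyapunov exponent vanishes spectrally almost everywhere. If it converges, then Anderson localization occurs for suitable $C^{\infty}$ functions $V$. For multicritical maps, convergence is the Brjuno condition. We also show that the Brjuno condition is optimal for smooth circle diffeomorphisms.
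\end{abstract}

\section{Introduction and results}

The spectral type of a quasiperiodic Schr\"odinger operator reflects a competition between the growth of transfer matrices and the almost repetitions of the potential. Gordon \cite{Go} observed that very accurate repetitions exclude eigenvalues. For the almost Mathieu operator the outcome is known exactly. Let $L$ be the Lyapunov exponent on the spectrum and let $\beta=\limsup q_{n}^{-1}\log q_{n+1}$, where $q_{n}$ are the denominators of the convergents of the frequency. The spectrum is singular continuous if $0<L<\beta$, and almost every operator is Anderson localized if $L>\beta$; see Avila, You \& Zhou \cite{AYZ} and Jitomirskaya \& Liu \cite{JL}.

Jitomirskaya \& Koci\'c \cite{JK} began the study of the same problem with the rotation replaced by a circle diffeomorphism. Koci\'c \cite{Ko1,Ko2,Ko3} extended it to circle maps with critical points and with breaks. These works use sharp forms of Gordon's argument. For an $\alpha$-H\"older potential they exclude eigenvalues at the energies where $L(E)<\alpha\delta$. Here $\delta$ is an exponential rate, relative to $q_{n}$, at which the distances of closest returns become small. If $\delta=\infty$, there are no eigenvalues for any H\"older potential.

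This leaves open what happens for $L(E)>\alpha\delta$, and where the transition to localization lies. Much less is known on the side of localization. Kerdboon \& Zhu \cite{KZ} proved it for discontinuous monotone potentials, assuming that the map is bi-Lipschitz conjugate to a rotation. This assumption fails for the singular maps considered below. Chulaevsky \cite{Ch} obtained it for typical members of certain families of potentials over general dynamical systems, assuming a power-law lower bound on the distances of returns.

In this paper we locate the transition for multicritical circle maps and for circle maps with one break. It is not of the almost Mathieu type. Whenever $\delta>0$, the whole set $\{E:L(E)>0\}$ carries no spectral measure, so there is no localized phase beyond the threshold $\alpha\delta$. The same is true for many maps with $\delta=0$, where the earlier results give no information. The exact borderline is the convergence of a series of Brjuno type.

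\subsection{Schr\"odinger operators over circle maps}

Let $T$ be a minimal orientation-preserving homeomorphism of $\Sone=\mathbb{R}/\mathbb{Z}$, with invariant probability measure $\mu$ and rotation number $\rho=[k_{1},k_{2},\dots)$. The convergents $p_{n}/q_{n}$ satisfy $q_{n+1}=k_{n+1}q_{n}+q_{n-1}$, with $q_{0}=1$ and $q_{-1}=0$. For a continuous $V:\Sone\to\mathbb{R}$ and $x\in\Sone$, define an operator on $\ell^{2}(\mathbb{Z})$ by
$$
(H_{x}u)(m)=u(m+1)+u(m-1)+V(T^{m}x)u(m).
$$
Its transfer matrices and Lyapunov exponent at an energy $E\in\mathbb{R}$ are
$$
A(x)=\begin{pmatrix}E-V(x)&-1\\1&0\end{pmatrix},\qquad A_{m}(x)=A(T^{m-1}x)\cdots A(x),
$$
$$
L(E)=\inf_{m\geq1}\frac1m\int\log\|A_{m}\|\,d\mu .
$$
We say that $H_{x}$ is \emph{Anderson localized} if it has a complete system of exponentially decaying eigenfunctions.

We call $T$ \emph{singular} if it has irrational rotation number and belongs to one of the following two classes.
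\begin{itemize}
\item[(i)] \emph{Multicritical maps.} The map is a $C^{3}$ homeomorphism with a finite non-empty set of critical points. Near each critical point $\xi$ it has the form $T(\xi)+\psi|\psi|^{d-1}$, where $d>1$ and $\psi$ is a local $C^{3}$ diffeomorphism vanishing at $\xi$. We denote one of these points by $\xi_{0}$.
\item[(ii)] \emph{Maps with a break.} The map is $C^{2}$ with positive derivative on $[\xi_{0},\xi_{0}+1]$, and $c:=\sqrt{T'(\xi_{0}-0)/T'(\xi_{0}+0)}\neq1$. Moreover, for some $\gamma>1$,
$$
|T'(x+t)+T'(x-t)-2T'(x)|\leq Ct\,(\log1/t)^{-\gamma}
$$
whenever $[x-t,x+t]\subset[\xi_{0},\xi_{0}+1]$. The last condition holds if $T''$ is H\"older on this interval.
\end{itemize}
Singular maps are minimal, by the theorems of Yoccoz \cite{Yo} and Denjoy. In case (ii) we put $c_{n}=c^{(-1)^{n}}$.

\subsection{Main results}

For a singular map $T$ we define
$$
\mathcal{B}(T)=\sum_{n\geq1}\frac{b_{n}}{q_{n}},\qquad
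b_{n}=\begin{cases}
k_{n+1}&\text{if $T$ has a break and $c_{n}<1$},\\
\log k_{n+1}&\text{otherwise}.
\end{cases}
$$
Recall that $\rho$ is a \emph{Brjuno number} if $\sum q_{n}^{-1}\log q_{n+1}<\infty$, or equivalently if $\sum q_{n}^{-1}\log k_{n+1}<\infty$. Thus a multicritical map has $\mathcal{B}(T)<\infty$ exactly when $\rho$ is a Brjuno number.

\begin{theo}\label{main1}
Let $T$ be singular and $\mathcal{B}(T)=\infty$. Then there is a set $X$ with $\mu(X)=1$ such that the following holds for every H\"older function $V$ and every $x\in X$. The operator $H_{x}$ has no eigenvalues, and its spectral projection on $\{E:L(E)>0\}$ is zero.
\end{theo}

In particular, $L$ vanishes almost everywhere with respect to the density of states. The next theorem shows that the hypothesis cannot be weakened.

\begin{theo}\label{main2}
Let $T$ be singular and $\mathcal{B}(T)<\infty$. Then for every non-empty open set $\mathcal{U}\subset C^{\infty}(\Sone,\mathbb{R})$ there are constants $\lambda_{0}$ and $\tau$ with the following property. For every $\lambda\geq\lambda_{0}$ there is $v\in\mathcal{U}$ such that, for $V=\lambda v$, the operator $H_{x}$ is Anderson localized for $\mu$-almost every $x$, and
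$$
L(E)\geq\log\lambda-\tau>0\qquad\text{for all }E\in\mathbb{R}.
$$
\end{theo}

Our last result concerns diffeomorphisms, the setting of \cite{JK}.

\begin{theo}\label{main3}
Let $\rho$ be irrational. If $\rho$ is a Brjuno number, then the conclusion of Theorem \ref{main2} holds for every $C^{2}$ circle diffeomorphism with rotation number $\rho$. Otherwise there is a $C^{\infty}$ circle diffeomorphism with rotation number $\rho$ for which the conclusion of Theorem \ref{main1} holds.
\end{theo}

\noindent\textbf{Remark.}
\begin{itemize}
\item By Lemma \ref{lower} below, the rate $\delta$ can be positive only if $\limsup b_{n}/q_{n}>0$, and infinite only if $\limsup b_{n}/q_{n}=\infty$. Theorem \ref{main1} requires only $\sum b_{n}/q_{n}=\infty$.
\item For maps with a break the transition lies inside the Diophantine numbers and depends on the direction of the break. Take $k_{n+1}=\lceil q_{n}/n\rceil$ for odd $n$ and $k_{n+1}=1$ for even $n$. Then $q_{n+1}=\mathcal{O}(q_{n}^{2})$ and $b_{n}/q_{n}\to0$. Theorem \ref{main1} applies if $c>1$, and Theorem \ref{main2} applies if $c<1$.
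\item If $\rho$ is not a Brjuno number and $\beta<\infty$, localization does occur over the rotation \cite{AYZ,JL}. Hence, for smooth diffeomorphisms, the rotation number alone does not decide whether localization is possible.
\end{itemize}

The mechanism behind Theorem \ref{main1} is the following. When $k_{n+1}$ is large, every orbit spends most of its time very close to almost fixed points of $T^{q_{n}}$. At a generalized eigenvalue, the transfer matrix over such an almost period has a relatively small trace. This lowers the finite-scale Lyapunov exponent, roughly by a multiple of $b_{n}/q_{n}$, unless the exponent is already smaller than that. These losses accumulate over the scales. Long periodic blocks were used in a related way by Avila \cite{Av} to construct limit-periodic potentials with zero Lyapunov exponent.

The paper is organized as follows. In Section 2 we derive the necessary geometric estimates. Section 3 gives a criterion for the absence of eigenvalues, and Section 4 gives a criterion for localization. Both criteria apply to any minimal circle homeomorphism. The main theorems are proved in Section 5.

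\section{Geometry of dynamical partitions}

\subsection{Notes on real bounds and renormalizations}

Put $\delta_{n}=|q_{n}\rho-p_{n}|$. We use the standard relations
\begin{equation}\label{cf}
\delta_{n-1}=k_{n+1}\delta_{n}+\delta_{n+1},\qquad \frac{1}{q_{n+1}+q_{n}}<\delta_{n}<\frac{1}{q_{n+1}} .
\end{equation}
Since $q_{n+2}\geq2q_{n}$, we also have
\begin{equation}\label{geo}
\sum_{j\leq n}q_{j}\leq4q_{n},\qquad \sum_{j\geq n}\frac{1}{q_{j}}\leq\frac{4}{q_{n}} .
\end{equation}
Let $I_{n}(x)$ be the arc of $\mu$-measure $\delta_{n}$ with endpoints $x$ and $T^{q_{n}}x$. Write $|I|$ for the length of an arc and put
$$
d_{n}=\min_{x}|I_{n}(x)|.
$$
This is the least length of an arc of measure $\delta_{n}$, so $d_{n}\leq d_{n-1}$. The arcs $T^{i}I_{n-1}(x)$, $0\leq i<q_{n}$, have disjoint interiors. For a singular map we write $I_{n}=I_{n}(\xi_{0})$ and, suppressing $n$,
$$
\Delta_{j}=T^{q_{n-1}+jq_{n}}I_{n}.
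$$
The arc $I_{n-1}$ consists of the consecutive arcs $\Delta_{0},\dots,\Delta_{k_{n+1}-1},I_{n+1}$. In this section $C>1$ denotes various constants depending only on $T$.

For multicritical maps we use the real bounds combined with Yoccoz's lemma on almost parabolic maps. Part (a) below is \cite[Lemma 3.3]{EF}. For part (b) see \cite[Section 4]{EF}, and \cite[Section 2.2]{Tr}, \cite{FG} for the form that includes all the iterates $T^{i}$.

\begin{theo}\label{real}
Let $T$ be a multicritical map with irrational rotation number.
\begin{itemize}
\item[(a)] For all $n$ and $x$ we have $C^{-1}\leq|I_{n}(T^{q_{n}}x)|/|I_{n}(x)|\leq C$.
\item[(b)] There is $N=N(T)$ such that for all large $n$ there is a set $S_{n}\subset\{0,\dots,k_{n+1}\}$ of at most $N$ elements, containing $0$ and $k_{n+1}$, for which
$$
C^{-1}\leq\frac{|T^{i}\Delta_{j}|}{|T^{i}I_{n-1}|}\big(1+\dist(j,S_{n})\big)^{2}\leq C,\qquad 0\leq i<q_{n},\quad 0\leq j<k_{n+1}.
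$$
\end{itemize}
\end{theo}

For a map with a break, and for a $C^{2}$ diffeomorphism, $\log T'$ has bounded variation. The classical Denjoy estimates give
\begin{equation}\label{denjoy}
C^{-1}\leq(T^{q_{n}})'\leq C,\qquad \frac{(T^{i})'(y)}{(T^{i})'(z)}\leq C\quad\text{for } y,z\in I_{n-1}(x),\ 0\leq i\leq q_{n}.
\end{equation}
For a map with a break, let $f_{n}:[-1,0]\to\mathbb{R}$ be the map $T^{q_{n}}|_{I_{n-1}}$ written in the affine coordinate that sends $T^{q_{n-1}}\xi_{0}$ to $-1$ and $\xi_{0}$ to $0$. The following theorem is due to Khanin \& Vul \cite{KV} when $T''$ is H\"older, and to Akhadkulov, Noorani \& Akhatkulov \cite{ANA} under the Zygmund condition in (ii). We have combined their M\"obius approximation with their asymptotic relation between the coefficients, and omitted the rates.

\begin{theo}\label{mobius}
Let $T$ be a map with a break and with irrational rotation number. There are positive numbers $a_{n},m_{n}$, with $a_{n}$ and $|\log m_{n}|$ bounded, such that
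$$
\Big\|f_{n}(z)-\frac{a_{n}+c_{n}z}{1+(1-m_{n})z}\Big\|_{C^{2}([-1,0])}\longrightarrow0 .
$$
\end{theo}

\subsection{The lengths of intervals}

It is known that maps with a break scale differently at even and odd levels; see Khanin \& Koci\'c \cite{KK}. We give short proofs of the estimates that we need.

\begin{lemm}\label{convex}
Let $T$ have a break. There is $\kappa\in(0,1)$ such that, if $n$ and $k_{n+1}$ are large enough, then $f_{n}''\geq\kappa$ when $c_{n}>1$, and $f_{n}''\leq-\kappa$ when $c_{n}<1$.
\end{lemm}

\begin{proof}
Consider any sequence of indices along which $n\to\infty$ and $k_{n+1}\to\infty$. By Theorem \ref{mobius}, along a subsequence $c_{n}=\hat c\neq1$ is constant and $f_{n}$ converges in $C^{2}$ to a map $F$ with
$$
F(z)-z=\frac{a+(\hat c-1)z+(m-1)z^{2}}{1+(1-m)z},\qquad
F''(z)=\frac{2(m-1)F'(z)}{1+(1-m)z}.
$$
Here $m>0$, and $F'>0$ by (\ref{denjoy}). It suffices to show that $m-1$ is non-zero and has the sign of $\hat c-1$.

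The function $f_{n}(z)-z$ is positive and its minimum is at most $1/k_{n+1}$. Hence $F(z)-z$ is non-negative and has a zero in $[-1,0]$. If the zero is interior, it is a double root of the numerator. Then $m>1$ and the root is $-(\hat c-1)/(2(m-1))<0$, so $\hat c>1$.

Suppose that the zero is an endpoint. The values of $f_{n}(z)-z$ at $-1$ and $0$ have ratio $|T^{q_{n-1}}I_{n}|/|I_{n}|$. By (\ref{denjoy}), both endpoints are therefore zeros. This gives $a=0$ and $m=\hat c$.
\end{proof}

\begin{lemm}\label{tail}
Let $T$ be singular. There is $N$ such that, if $n$ and $k=k_{n+1}$ are large enough, there is a set $S_{n}\subset\{0,\dots,k\}$ of at most $N$ elements, containing $0$ and $k$, with the following property. For all $0\leq i<q_{n}$ and $t\geq1$,
$$
\sum_{\substack{0\leq j<k\\ \dist(j,S_{n})\geq t}}|T^{i}\Delta_{j}|\leq
\begin{cases}
Ce^{-t/C}&\text{if $T$ has a break and $c_{n}<1$},\\
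C/t&\text{otherwise}.
\end{cases}
$$
\end{lemm}

\begin{proof}
For multicritical maps this follows from Theorem \ref{real}(b). Let $T$ have a break. By (\ref{denjoy}) it is enough to estimate the relative lengths of the $\Delta_{j}$ in $I_{n-1}$. In the affine coordinate, $\Delta_{j}=[z_{j},z_{j+1}]$, where $z_{j}=f_{n}^{j}(-1)$ and $z_{k}\leq0$.

Suppose that $c_{n}<1$. Lemma \ref{convex} gives $f_{n}(z)-z\geq\frac{\kappa}{2}|z|(1+z)$. Let $j_{*}\leq k$ be the last index with $z_{j_{*}}\leq-1/2$. Then
$$
1+z_{j}\leq(1+\kappa/4)^{j-j_{*}}\quad(j\leq j_{*}),\qquad |z_{j}|\leq(1-\kappa/4)^{j-j_{*}-1}\quad(j_{*}<j\leq k).
$$
The assertion follows with $S_{n}=\{0,j_{*},k\}$.

Suppose that $c_{n}>1$, and let $z_{*}$ minimize $f_{n}(z)-z$ on $[-1,0]$. Lemma \ref{convex} gives $f_{n}(z)-z\geq\frac{\kappa}{2}(z-z_{*})^{2}$. Hence $1/|z_{j}-z_{*}|$ increases by at least $\kappa/2$ at each step made to the left of $z_{*}$. It decreases by at least $\kappa/3$ at each step made to the right of $z_{*}$. Since $|z_{j}-z_{*}|\leq1$, we get
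$$
-\frac{C}{j+1}\leq z_{j}-z_{*}\leq\frac{C}{k-j+1},\qquad 0\leq j\leq k.
$$
The assertion follows with $S_{n}=\{0,k\}$.
\end{proof}

For $0<\eta<1/2$, let $U_{n}(x,\eta)$ be the closed arc formed by the two arcs of $\mu$-measure $\eta/q_{n}$ on either side of $x$. Put
$$
\ell_{n}(x,\eta)=\max_{0\leq i<q_{n}}|T^{i}U_{n}(x,\eta)|\leq1 .
$$

\begin{lemm}\label{upper}
Let $T$ be singular and $0<\eta<1/2$. Suppose that $n$ and $k_{n+1}$ are as in Lemma \ref{tail} and that $\eta k_{n+1}\geq14$. Then
$$
\log\frac{1}{\ell_{n}(x,\eta)}\geq\frac{\eta b_{n}}{C}-\log\frac{C}{\eta}
$$
on a set of $\mu$-measure at least $1-10N\eta$.
\end{lemm}

\begin{proof}
Write $k=k_{n+1}$. The arcs $T^{i}\Delta_{j}$ with $0\leq i<q_{n}$ and $0\leq j<k$ have disjoint interiors and equal measures. By (\ref{cf}) their total measure is $q_{n}k\delta_{n}\geq k/(k+2)\geq1-\eta$. At most $9N\eta k$ indices $j$ have $\dist(j,S_{n})<4\eta k$. So the arcs with the remaining indices cover a set of measure at least $1-10N\eta$.

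Let $x$ lie in such an arc, with index $j$. We have $\eta/q_{n}\leq2\eta k\delta_{n}$ and $T^{q_{n}}\Delta_{j'}=\Delta_{j'+1}$. Therefore each $T^{i}U_{n}(x,\eta)$ with $0\leq i<q_{n}$ is covered by arcs $T^{i'}\Delta_{j'}$ with one fixed $i'\in[0,q_{n})$ and with $|j'-j|\leq2\eta k+2\leq3\eta k$. These indices satisfy $0\leq j'<k$ and $\dist(j',S_{n})\geq\eta k$. It remains to apply Lemma \ref{tail} with $t=\eta k$.
\end{proof}

We now prove an estimate in the opposite direction. For a $C^{2}$ diffeomorphism we put $b_{n}=\log k_{n+1}$.

\begin{lemm}\label{lower}
Let $T$ be a singular map or a $C^{2}$ diffeomorphism with irrational rotation number. Then $\log(d_{n-1}/d_{n})\leq C(1+b_{n})$ for all $n\geq1$.
\end{lemm}

\begin{proof}
We may assume that $n$ is large. Write $k=k_{n+1}$ and choose $x_{0}$ with $|I_{n}(x_{0})|=d_{n}$.

Let $T$ be multicritical. The circle is covered by the arcs $T^{i}I_{n-1}$, $i<q_{n}$, and $T^{i}I_{n}$, $i<q_{n-1}$. Hence $x_{0}$ is within $\mu$-distance $2\delta_{n}$ of some $T^{i}\Delta_{j}$ with $0\leq i<q_{n}$ and $0\leq j<k$. This arc is covered by the arcs $I_{n}(T^{lq_{n}}x_{0})$, $|l|\leq3$. Theorem \ref{real} gives
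$$
\frac{d_{n-1}}{C(1+k)^{2}}\leq|T^{i}\Delta_{j}|\leq Cd_{n},
$$
as required.

In the other cases, reverse the orientation if $n$ is odd, so that $T^{q_{n}}$ moves points to the right. Let $G$ be the lift of $T^{q_{n}}$ with $G(y)-y=|I_{n}(y)|$. Since $(k+1)\delta_{n}>\delta_{n-1}$,
\begin{equation}\label{travel}
G^{k+1}(x_{0})-x_{0}\geq d_{n-1}.
\end{equation}
Together with (\ref{denjoy}) this gives $d_{n-1}\leq(k+1)C^{k}d_{n}$, which settles the case $c_{n}<1$.

It remains to consider diffeomorphisms, and breaks with $c_{n}>1$. In these cases all jumps of $G'$ are downward. Away from the jumps, (\ref{denjoy}) gives
$$
|G''(y)|=G'(y)\Big|\sum_{i<q_{n}}\frac{T''}{T'}(T^{i}y)\,(T^{i})'(y)\Big|
\leq C\sum_{i<q_{n}}\frac{|T^{i}I_{n-1}(y)|}{|I_{n-1}(y)|}\leq\frac{C}{d_{n-1}} .
$$
A downward jump cannot occur at a minimum of $G(y)-y$. Hence $G'(x_{0})=1$ and
$$
G(y)-y\leq d_{n}+C(y-x_{0})^{2}/d_{n-1}.
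$$
Put $r=\sqrt{d_{n}d_{n-1}}\leq d_{n-1}$. On $[x_{0},x_{0}+r]$ the steps of $G$ are at most $(1+C)d_{n}$. By (\ref{travel}), $r\leq(k+1)(1+C)d_{n}$. Thus $d_{n-1}/d_{n}\leq(1+C)^{2}(k+1)^{2}$.
\end{proof}

\section{Estimates for the transfer matrices}

In this section $T$ is any minimal circle homeomorphism. Fix a continuous $V$ and an energy $E$, and put
$$
M(m)=\max_{x}\log\|A_{m}(x)\|,\qquad M_{n}=M(q_{n}),\qquad L_{n}=M_{n}/q_{n}.
$$
The sequence $M(m)$ is non-negative and subadditive, and $0\leq L(E)\leq L_{n}$. Errors of size $e^{o(q_{n})}$ are too large for our purpose, since $b_{n}/q_{n}$ may tend to zero. The next lemma provides errors that are summable over the scales.

\begin{lemm}\label{bv}
We have $\sum_{n}|L_{n+1}-L_{n}|<\infty$. Moreover, there are numbers $D_{n}\geq0$ with $\sum_{n}D_{n}/q_{n}<\infty$ such that
\begin{equation}\label{Mm}
M(m)\leq mL_{n}+D_{n}\qquad\text{for all }m\geq0.
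\end{equation}
\end{lemm}

\begin{proof}
By subadditivity, $e_{n}:=k_{n+1}M_{n}+M_{n-1}-M_{n+1}\geq0$. The numbers $J_{n}=\delta_{n-1}M_{n}+\delta_{n}M_{n-1}$ are non-negative, and (\ref{cf}) gives $J_{n}-J_{n+1}=\delta_{n}e_{n}$. Hence $\sum e_{n}/q_{n+1}<\infty$. Next,
$$
L_{n+1}-L_{n}=\frac{q_{n-1}}{q_{n+1}}(L_{n-1}-L_{n})-\frac{e_{n}}{q_{n+1}} .
$$
Since $q_{n-1}/q_{n+1}\leq1/2$, the first assertion follows.

By repeated division write $m=\sum_{j\leq n}l_{j}q_{j}$, with integers $l_{j}\geq0$ and $l_{j}q_{j}\leq q_{j+1}$ for $j<n$. Then $M(m)\leq\sum l_{j}q_{j}L_{j}$, so (\ref{Mm}) holds with
$$
D_{n}=\sum_{j<n}q_{j+1}|L_{j}-L_{n}|\leq4\sum_{i<n}q_{i+1}|L_{i+1}-L_{i}| .
$$
Here we used (\ref{geo}). Using it again, we obtain $\sum D_{n}/q_{n}\leq16\sum|L_{i+1}-L_{i}|$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $x\in\Sone$ and $0<\eta<1/2$ satisfy
\begin{equation}\label{div}
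\sum_{n\in\mathcal{N}}\frac{1}{q_{n}}\log\frac{1}{\ell_{n}(x,\eta)}=\infty,\qquad\text{where }\mathcal{N}=\{n\geq1:\eta k_{n+1}\geq14\}.
\end{equation}
Let $V$ be H\"older, and let $u\neq0$ be a solution of $H_{x}u=Eu$ with $u(m)=\mathcal{O}(1+|m|)$. Then $L(E)=0$ and $u\notin\ell^{2}(\mathbb{Z})$.
\end{prop}

\begin{proof}
Put $\Phi(m)=(u(m),u(m-1))^{t}$ and normalize so that $\|\Phi(0)\|=1$. Choose $\alpha>0$ and $K\geq1$ such that $|V(y)-V(z)|\leq K\dist(y,z)^{\alpha}$, and $\|\Phi(m)\|\leq K|m|$ for $m\neq0$. Set
$$
\gamma_{n}=\alpha\log\frac{1}{\ell_{n}(x,\eta)},\qquad r_{n}=2D_{n}+\log(6Kq_{n}),\qquad \theta_{n}=Kq_{n}e^{2D_{n}-\gamma_{n}} .
$$
Then $r_{n}\to\infty$ and $\sum r_{n}/q_{n}<\infty$. Fix $n\in\mathcal{N}$ and write $q=q_{n}$, $k=k_{n+1}$, $U=U_{n}(x,\eta)$ and $B=A_{q}(x)$. By (\ref{cf}) we have $\eta/q\geq\eta k\delta_{n}$. In particular $T^{\pm q}x\in U$.

\emph{Step 1. Products of two blocks starting in $U$.} For $y\in U$,
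$$
A_{q}(y)-B=\sum_{i<q}A_{q-i-1}(T^{i+1}y)\,\big(A(T^{i}y)-A(T^{i}x)\big)\,A_{i}(x).
$$
Hence (\ref{Mm}) gives
\begin{equation}\label{close}
\|A_{q}(y)^{\pm1}-B^{\pm1}\|\leq\theta_{n}e^{M_{n}} .
\end{equation}
The estimate for the inverses follows because inversion in $\mathrm{SL}(2,\mathbb{R})$ is the restriction of a linear isometry.

Apply the identity $B+B^{-1}=(\tr B)\mathrm{Id}$ to $\Phi(0)$. We have $B\Phi(0)=\Phi(q)$ and $A_{q}(T^{-q}x)^{-1}\Phi(0)=\Phi(-q)$. Therefore $|\tr B|\leq2Kq+\theta_{n}e^{M_{n}}$. Since $B^{2}=(\tr B)B-\mathrm{Id}$, it follows that for all $y,y'\in U$,
\begin{equation}\label{double}
\begin{split}
\|A_{q}(y')A_{q}(y)\|&\leq|\tr B|e^{M_{n}}+1+2\theta_{n}e^{2M_{n}}\\
&\leq e^{2M_{n}}\big(3\theta_{n}+3Kqe^{-M_{n}}\big)\leq e^{2M_{n}-g_{n}},
\end{split}
\end{equation}
where $g_{n}=\min(\gamma_{n},M_{n})-r_{n}$.

\emph{Step 2. Every orbit contains many such blocks.} Let $y\in\Sone$ be arbitrary. The points $T^{i}y$, $0\leq i<q$, cut the circle into arcs of measure at most $\delta_{n-1}+\delta_{n}<(k+2)\delta_{n}$. The map $T^{q}$ moves every point by $\mu$-distance $\delta_{n}$ in one fixed direction. So there are $i\in[0,q)$ and $t\in[0,k+2]$ such that
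$$
T^{i+jq}y\in U\qquad\text{whenever }|j-t|\leq\eta k .
$$
The intersection of $[t-\eta k,t+\eta k]$ with $[0,k-2]$ has length at least $\eta k-4$. As $\eta k\geq14$, it contains $2s$ consecutive integers, where $s=\lceil\eta k/4\rceil$.

Thus $A_{q_{n+1}}(y)$ contains $s$ consecutive factors of the form (\ref{double}). We estimate the parts before and after them by (\ref{Mm}) and take the maximum over $y$. This gives
$$
q_{n+1}L_{n+1}\leq q_{n+1}L_{n}+2D_{n}-sg_{n}.
$$
Since $s/q_{n+1}\geq\eta/(8q_{n})$, we obtain
$$
\frac{\eta}{8}\cdot\frac{\max(g_{n},0)}{q_{n}}\leq|L_{n+1}-L_{n}|+\frac{2D_{n}}{q_{n}} .
$$
By Lemma \ref{bv},
\begin{equation}\label{key}
\sum_{n\in\mathcal{N}}\frac{\min(\gamma_{n},M_{n})}{q_{n}}<\infty .
\end{equation}

\emph{Step 3. Conclusion.} We claim that $\gamma_{n}>2M_{n}+2r_{n}$ for infinitely many $n\in\mathcal{N}$. Otherwise $\gamma_{n}\leq2\min(\gamma_{n},M_{n})+2r_{n}$ for all large $n\in\mathcal{N}$, and (\ref{key}) contradicts (\ref{div}).

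Along these indices the terms of (\ref{key}) equal $L_{n}$. They tend to zero, so $L(E)=0$. Along the same indices $\theta_{n}e^{2M_{n}}\leq e^{-r_{n}}\to0$. By (\ref{close}),
$$
\|\Phi(lq_{n})-B^{l}\Phi(0)\|\to0\qquad\text{for }l=-1,1,2.
$$
We finish by Gordon's argument \cite{Go}. One of the three vectors $B^{l}\Phi(0)$ has norm at least $1/2$. This follows from $B+B^{-1}=(\tr B)\mathrm{Id}$ if $|\tr B|\geq1$, and from $\mathrm{Id}=(\tr B)B-B^{2}$ otherwise. Hence $u$ does not tend to zero at infinity.
\end{proof}

We recall Schnol's theorem (see \cite{CFKS}). For spectrally almost every $E$, the equation $H_{x}u=Eu$ has a non-zero solution with $u(m)=\mathcal{O}(1+|m|)$.

\begin{cor}\label{ae}
Suppose that there is $C_{0}$ with the following property. For every small $\eta>0$ there are numbers $w_{n}\geq0$ with $\sum w_{n}=\infty$ such that, whenever $w_{n}>0$,
$$
\eta k_{n+1}\geq14\qquad\text{and}\qquad\mu\{x:\ell_{n}(x,\eta)\leq e^{-w_{n}q_{n}}\}\geq1-C_{0}\eta .
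$$
Then the conclusion of Theorem \ref{main1} holds for $T$.
\end{cor}

\begin{proof}
Denote the set in the hypothesis by $G_{n}$. For $K>0$ let $Y=\{x:\sum w_{n}\mathbf{1}_{G_{n}}(x)\leq K\}$. Integration over $Y$ gives $K\geq\sum w_{n}(\mu(Y)-C_{0}\eta)$, so $\mu(Y)\leq C_{0}\eta$. Letting $K\to\infty$, we see that (\ref{div}) holds outside a set of measure at most $C_{0}\eta$.

Hence the set $X$ of points satisfying (\ref{div}) for some rational $\eta$ has full measure. For $x\in X$, Proposition \ref{criterion} excludes eigenvalues. Together with Schnol's theorem, it shows that $L(E)=0$ for spectrally almost every $E$.
\end{proof}

\section{Localization for smooth potentials}

\begin{prop}\label{loc}
Let $T$ be a minimal circle homeomorphism with
\begin{equation}\label{conv}
\sum_{n}\frac{1}{q_{n}}\log\frac{1}{d_{n}}<\infty .
\end{equation}
Then the conclusion of Theorem \ref{main2} holds for $T$.
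\end{prop}

This section is devoted to the proof. We use a random series of bumps of the kind introduced by Chulaevsky \cite{Ch}. To reach the condition (\ref{conv}), we estimate determinants directly by counting eigenvalues.

We need the following Wegner--Minami estimate \cite{BHS,CGK,GV}. Consider a Schr\"odinger matrix of size $D$ with a deterministic background potential. Add to its diagonal independent random variables whose common density is bounded by $1/t$. Then for every interval $I$ and integer $r\geq1$,
\begin{equation}\label{minami}
\mathbb{P}\{\text{at least $r$ eigenvalues lie in }I\}\leq(\pi D|I|/t)^{r}.
\end{equation}
The bound does not depend on the size of the hopping term.

\subsection{A random potential}

For $j\geq0$ put
$$
\sigma_{j}=\min\{\dist(T^{m}x,x):x\in\Sone,\ 0<m\leq2^{j+3}\},\qquad N_{j}=\lceil3/\sigma_{j}\rceil .
$$
The pigeonhole principle gives $N_{j}\geq2^{j+3}$. If $q_{n}\leq2^{j+3}<q_{n+1}$, then $\sigma_{j}\geq d_{n}$ by the best approximation property of convergents. So (\ref{conv}) implies $\sum2^{-j}\log N_{j}<\infty$. Choose a non-decreasing sequence $1\leq\nu_{j}\to\infty$ with $\sum2^{-j}\nu_{j}\log N_{j}<\infty$.

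Fix a smooth $\varphi:\mathbb{R}\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $0\leq l<N_{j}$, regard $\varphi_{j,l}(x)=\varphi(N_{j}x-l)$ as a function on $\Sone$. Take $v_{0}\in\mathcal{U}$ and $0<t<1$, and define
$$
v=v_{0}+\sum_{j\geq0}t_{j}\sum_{l}\omega_{j,l}\,\varphi_{j,l},\qquad t_{j}=tN_{j}^{-\nu_{j}},
$$
where the $\omega_{j,l}$ are independent and uniformly distributed on $[0,1]$. For every $r$,
$$
\|v-v_{0}\|_{C^{r}}\leq tC_{r}\sum_{j}N_{j}^{r-\nu_{j}}<\infty .
$$
We fix $t$ so small that $v\in\mathcal{U}$ for all $\omega$. We also fix $K$ such that $\max|v|+\max|v'|+2\leq K$ for all $\omega$.

Let $x\in\Sone$, and let $\Lambda\subset\mathbb{Z}$ have diameter at most $2^{j+3}$. For each $i\in\Lambda$ choose $l(i)$ with $\varphi_{j,l(i)}(T^{i}x)=1$. The support of this bump is shorter than $\sigma_{j}$, so it contains no other point $T^{i'}x$ with $i'\in\Lambda$. Condition on all coefficients except the $\omega_{j,l(i)}$. Then the values $v(T^{i}x)$, $i\in\Lambda$, are independent and uniform on intervals of length $t_{j}$. So (\ref{minami}) applies to them, with density bound $1/t_{j}$.

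Let $\lambda\geq1$ and $V=\lambda v$. Put $h_{x}=\lambda^{-1}H_{x}$, so that $\|h_{x}\|\leq K$. Denote by $h_{x,\Lambda}$ its restriction to an interval $\Lambda\subset\mathbb{Z}$. Set
$$
\eps_{j}=\zeta\,2^{-6j}t_{j}^{3},\qquad \Lambda_{j}(m)=\{i\in\mathbb{Z}:|i-m|<2^{j-1}\},
$$
where $\zeta\in(0,1)$ is chosen in the next lemma. Below, the constants $C$ do not depend on $\lambda$, $j$ or $\zeta$.

\begin{lemm}\label{good}
There is $\zeta$ such that, for every $\lambda\geq1$, the following two statements hold with probability at least $1/2$.
\begin{itemize}
\item[(a)] For all $j$, $x$, $E$ and all intervals $\Lambda$ with at most $2^{j}$ sites, $h_{x,\Lambda}$ has at most two eigenvalues in $[E-\eps_{j},E+\eps_{j}]$.
\item[(b)] For $\mu$-almost every $x$, all large $j$ and all $m$ with $2^{j}\leq|m|<2^{j+1}$, the spectra of $h_{x,\Lambda_{j}(0)}$ and $h_{x,\Lambda_{j}(m)}$ are more than $2\eps_{j}$ apart.
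\end{itemize}
\end{lemm}

\begin{proof}
In (a) we may assume that $\Lambda=[0,D)$ with $D\leq2^{j}$. Take a grid of $\lceil1/\eps_{j}\rceil$ equally spaced points on $\Sone$. Let $Z_{j}$ be the union of its preimages under $T^{i}$, $0\leq i<2^{j}$. Then $Z_{j}$ has at most $2^{j+1}/\eps_{j}$ points. If $x'\in Z_{j}$ is a neighbour of $x$, then $\dist(T^{i}x,T^{i}x')\leq\eps_{j}$ for $0\leq i<2^{j}$. Hence $\|h_{x,\Lambda}-h_{x',\Lambda}\|\leq K\eps_{j}$.

Thus, if (a) fails at the scale $j$, some $h_{x',[0,D)}$ with $x'\in Z_{j}$ has three eigenvalues in one of $C/\eps_{j}$ fixed intervals of length $C\eps_{j}$. By (\ref{minami}) with $r=3$, the probability of this is at most
$$
C\cdot2^{j}\cdot\frac{2^{j}}{\eps_{j}}\cdot\frac{1}{\eps_{j}}\cdot\Big(\frac{2^{j}\eps_{j}}{t_{j}}\Big)^{3}=C\zeta\,2^{-j}.
$$
For small $\zeta$ the sum over $j$ is at most $1/2$.

The two intervals in (b) are disjoint, and their union has diameter less than $2^{j+3}$. Fix $x$. Condition as above, and also on the potential in $\Lambda_{j}(0)$. Then apply (\ref{minami}) with $r=1$ to $h_{x,\Lambda_{j}(m)}$, near each eigenvalue of $h_{x,\Lambda_{j}(0)}$. After summing over $m$, the probability of failure at the scale $j$ is at most $C2^{3j}\eps_{j}/t_{j}\leq C2^{-3j}$. By the Borel--Cantelli lemma and Fubini's theorem, (b) holds almost surely.
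\end{proof}

\subsection{Determinants and eigenfunctions}

The sequence $\eps_{j}$ decreases. By the choice of $\nu_{j}$, the number
$$
\tau=\log\frac{1}{\eps_{0}}+4\sum_{i\geq0}2^{-i}\log\frac{1}{\eps_{i+1}}
$$
is finite. It does not depend on $\lambda$. From now on we fix $\lambda$ and a function $v$ satisfying (a) and (b).

\begin{lemm}\label{det}
Let $\Lambda$ be an interval with $2^{j}-1$ sites. If the distance from $E$ to the spectrum of $h_{x,\Lambda}$ exceeds $\eps_{j}$, then $|\det(h_{x,\Lambda}-E)|\geq e^{-2^{j}\tau}$.
\end{lemm}

\begin{proof}
For $0\leq i<j$, cut $\Lambda$ into at most $2^{j-i}$ intervals with at most $2^{i}$ sites each. Removing one bond is a perturbation with one positive and one negative eigenvalue. It changes the number of eigenvalues in any interval by at most two. By (a), $h_{x,\Lambda}$ therefore has at most $4\cdot2^{j-i}$ eigenvalues within $\eps_{i}$ of $E$.

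Every eigenvalue $E'$ satisfies either $|E'-E|>\eps_{0}$, or $\eps_{i+1}<|E'-E|\leq\eps_{i}$ for some $i<j$. Summing $\log|E'-E|$ over these groups gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
We first estimate the Lyapunov exponent. Let $D=2^{j}-1$. One entry of $A_{D}(x)$ at the energy $\lambda E$ equals $\pm\lambda^{D}\det(h_{x,[0,D)}-E)$. Fix $x$. Since $\sum2^{j}\eps_{j}<\infty$, Lebesgue almost every $E$ satisfies the hypothesis of Lemma \ref{det} with $\Lambda=[0,D)$ for all large $j$. The subadditive ergodic theorem and Fubini's theorem now give $L\geq\log\lambda-\tau$ almost everywhere. As $L$ is upper semicontinuous, this holds everywhere.

We deduce localization by the usual argument with two intervals \cite{DK}. Let $x$ be as in (b). Let $u\neq0$ solve $h_{x}u=Eu$, with $|E|\leq K$ and $u(m)=\mathcal{O}(1+|m|)$. Suppose that $\Lambda_{j}(m)=[a,b]$, $j\geq2$, satisfies the hypothesis of Lemma \ref{det}. For $i\in[a,b]$, Cramer's rule gives
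$$
|u(i)|\leq\frac{\lambda^{a-1-i}\,|P_{[i+1,b]}|\,|u(a-1)|+\lambda^{i-b-1}\,|P_{[a,i-1]}|\,|u(b+1)|}{|P_{[a,b]}|},
$$
where $P_{\Lambda}=\det(h_{x,\Lambda}-E)$ and $P_{\emptyset}=1$. The determinants in the numerator are at most $(2K)^{2^{j}}$ in modulus. If $|i-m|\leq1$, both powers of $\lambda$ are at most $\lambda^{-2^{j}/4}$. Hence for $\lambda\geq\lambda_{0}:=(2Ke^{\tau})^{20}$,
\begin{equation}\label{decay}
|u(i)|\leq\lambda^{-2^{j}/5}\big(|u(a-1)|+|u(b+1)|\big),\qquad|i-m|\leq1 .
\end{equation}

If (\ref{decay}) held with $m=0$ for infinitely many $j$, we would have $u(0)=u(1)=0$, which is impossible. So for all large $j$ the energy $E$ is within $\eps_{j}$ of the spectrum of $h_{x,\Lambda_{j}(0)}$. By (b), the estimate (\ref{decay}) then applies to all $m$ with $2^{j}\leq|m|<2^{j+1}$. Therefore $u(m)=\mathcal{O}(|m|\lambda^{-|m|/10})$ as $|m|\to\infty$. By Schnol's theorem, $H_{x}$ is Anderson localized.
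\end{proof}

\section{Proofs of main theorems}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Fix $0<\eta<1/2$. For the indices covered by Lemma \ref{upper}, put
$$
w_{n}=\frac{1}{q_{n}}\max\Big(\frac{\eta b_{n}}{C}-\log\frac{C}{\eta},\,0\Big).
$$
For the other indices put $w_{n}=0$. Along those, $b_{n}$ is bounded. Since $\sum1/q_{n}<\infty$ and $\mathcal{B}(T)=\infty$, we have $\sum w_{n}=\infty$. By Lemma \ref{upper}, Corollary \ref{ae} applies with $C_{0}=10N$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
By Lemma \ref{lower} and (\ref{geo}),
$$
\sum_{n\geq1}\frac{1}{q_{n}}\log\frac{d_{0}}{d_{n}}\leq C\sum_{i\geq1}(1+b_{i})\sum_{n\geq i}\frac{1}{q_{n}}\leq4C\sum_{i\geq1}\frac{1+b_{i}}{q_{i}}<\infty .
$$
So Proposition \ref{loc} applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main3}.}
Lemma \ref{lower} covers $C^{2}$ diffeomorphisms, so the preceding proof gives the first assertion. For the second we use the conjugation method of Anosov \& Katok \cite{AK}.

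Suppose that $\rho$ is not a Brjuno number. Let $n_{1}<n_{2}<\dots$ be the indices $n\geq3$ with $\log q_{n+1}\geq\sqrt{q_{n}}$. Write $Q_{j}=q_{n_{j}}$ and $Q_{j}'=q_{n_{j}+1}\leq Q_{j+1}$. The other indices make a finite contribution to the Brjuno series. Hence we can choose $2\leq\nu_{j}\to\infty$ so slowly that the numbers $K_{j}=(Q_{j}')^{1/\nu_{j}}$ satisfy
\begin{equation}\label{K}
\sum_{j}\frac{\log K_{j}}{Q_{j}}=\infty .
\end{equation}

Define circle diffeomorphisms $g_{j}$ by $g_{j}(0)=0$ and
$$
g_{j}'(\theta)=\frac{K_{j}}{K_{j}^{2}\cos^{2}\pi Q_{j}\theta+\sin^{2}\pi Q_{j}\theta} .
$$
The right-hand side has period $1/Q_{j}$ and mean one. So $g_{j}$ commutes with the rotation by $1/Q_{j}$ and moves points by at most $1/Q_{j}$. Let $R_{\rho}$ be the rotation by $\rho$, and put
$$
\psi_{j}=g_{1}\circ\dots\circ g_{j},\qquad T_{j}=\psi_{j}\circ R_{\rho}\circ\psi_{j}^{-1}.
$$
We have $K_{i}^{-1}\leq g_{i}'\leq K_{i}$, and each higher derivative of $g_{i}$ is bounded by a polynomial in $Q_{i}K_{i}$. Also $Q_{i}K_{i}\leq Q_{j}^{2}$ for $i<j$, and $j=\mathcal{O}(\log Q_{j})$. For every fixed $r$, the chain rule therefore gives
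$$
\log\|\psi_{j}^{\pm1}\|_{C^{r}}\leq C_{r}\sum_{i\leq j}\log(Q_{i}K_{i})=\mathcal{O}(\log^{2}Q_{j}+\log K_{j})=o(\log Q_{j}').
$$
The same bound holds for $\psi_{j-1}^{\pm1}$.

The maps $\psi_{j}$ and $\psi_{j-1}$ conjugate the rotation by $p_{n_{j}}/Q_{j}$ to the same map, and $|\rho-p_{n_{j}}/Q_{j}|\leq1/Q_{j}'$. Consequently
$$
\|T_{j}^{\pm1}-T_{j-1}^{\pm1}\|_{C^{r}}\leq(Q_{j}')^{-1+o(1)},\qquad
\|\psi_{j+1}-\psi_{j}\|_{C^{0}}\leq\frac{\max\psi_{j}'}{Q_{j+1}}\leq(Q_{j}')^{-1+o(1)}.
$$
Thus $T_{j}$ converges to a $C^{\infty}$ diffeomorphism $T$. Likewise $\psi_{j}$ converges to a continuous monotone map $\psi$ of degree one, with $\|\psi-\psi_{j}\|_{C^{0}}\leq(Q_{j}')^{-1/2}\leq K_{j}^{-1}$ for large $j$. We have $T\circ\psi=\psi\circ R_{\rho}$. If $\psi$ were constant on an open arc, it would be constant on all the $R_{\rho}$-images of this arc, and hence on $\Sone$. So $\psi$ is a homeomorphism. Therefore $T$ has rotation number $\rho$, and $\mu$ is the image of Lebesgue measure under $\psi$.

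Fix a small $\eta>0$. Let $x=\psi(\theta)$, where $\dist(Q_{j}\theta,\frac12+\mathbb{Z})\geq3\eta$. Such points form a set of $\mu$-measure $1-6\eta$. Suppose that $|\theta'-\theta|\leq\eta/Q_{j}$ and $0\leq i<Q_{j}$. For large $j$, the number $Q_{j}(\theta'+i\rho)$ differs from $Q_{j}\theta$ modulo one by at most $\eta+Q_{j}/Q_{j}'\leq2\eta$. Hence $g_{j}'(\theta'+i\rho)\leq\eta^{-2}K_{j}^{-1}$, and
$$
\ell_{n_{j}}(x,\eta)\leq\frac{\max\psi_{j-1}'}{\eta^{2}K_{j}}+\frac{2}{K_{j}}\leq\frac{\exp(C\log^{2}Q_{j})}{\eta^{2}K_{j}} .
$$
Now $k_{n_{j}+1}\to\infty$ and $\sum Q_{j}^{-1}\log^{2}Q_{j}<\infty$. By (\ref{K}), the hypothesis of Corollary \ref{ae} holds with $C_{0}=6$. Theorem \ref{main3} is proved. \qed

\medskip
\noindent\textbf{Afterword.}
Two questions are not settled here. First, Theorem \ref{main2} provides $C^{\infty}$ potentials. It does not treat a prescribed analytic potential such as $\lambda\cos2\pi x$, for which the arithmetic condition may be more restrictive. Second, for maps with several breaks one expects the answer to depend on the relative positions of the break points as well as on the rotation number. Propositions \ref{criterion} and \ref{loc} apply to these maps too, but we do not know whether their hypotheses cover all cases.

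\begin{thebibliography}{99}

\bibitem{ANA} H. Akhadkulov, M. S. M. Noorani, S. Akhatkulov, Renormalization of circle diffeomorphisms with a break-type singularity, arXiv preprint, 2015.

\bibitem{AK} D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970), 1--35.

\bibitem{Av} A. Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 288 (2009), 907--918.

\bibitem{AYZ} A. Avila, J. You, Q. Zhou, Sharp phase transitions for the almost Mathieu operator, \emph{Duke Math. J.} 166 (2017), 2697--2718.

\bibitem{BHS} J. Bellissard, P. Hislop, G. Stolz, Correlation estimates in the Anderson model, \emph{J. Stat. Phys.} 129 (2007), 649--662.

\bibitem{Ch} V. Chulaevsky, Anderson localization for generic deterministic operators, arXiv:1101.4892.

\bibitem{CGK} J.-M. Combes, F. Germinet, A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, \emph{J. Stat. Phys.} 135 (2009), 201--216.

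\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{DK} H. von Dreifus, A. Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989), 285--299.

\bibitem{EF} G. Estevez, E. de Faria, Real bounds and quasisymmetric rigidity of multicritical circle maps, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5583--5616.

\bibitem{FG} E. de Faria, P. Guarino, There are no $\sigma$-finite absolutely continuous invariant measures for multicritical circle maps, arXiv:2007.10444.

\bibitem{Go} A. Ya. Gordon, The point spectrum of the one-dimensional Schr\"odinger operator, \emph{Uspekhi Mat. Nauk} 31 (1976), 257--258.

\bibitem{GV} G. M. Graf, A. Vaghi, A remark on the estimate of a determinant by Minami, \emph{Lett. Math. Phys.} 79 (2007), 17--22.

\bibitem{JK} S. Jitomirskaya, S. Koci\'c, Spectral theory of Schr\"odinger operators over circle diffeomorphisms, \emph{Int. Math. Res. Not.} (2022); mp\_arc 19-48.

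\bibitem{JL} S. Jitomirskaya, W. Liu, Universal hierarchical structure of quasiperiodic eigenfunctions, \emph{Ann. of Math.} 187 (2018), 721--776.

\bibitem{KZ} J. Kerdboon, X. Zhu, Anderson localization for Schr\"odinger operators with monotone potentials over circle homeomorphisms, arXiv:2305.17599.

\bibitem{KK} K. Khanin, S. Koci\'c, Renormalization conjecture and rigidity theory for circle diffeomorphisms with breaks, \emph{Geom. Funct. Anal.} 24 (2014), 2002--2028.

\bibitem{KV} K. M. Khanin, E. B. Vul, Circle homeomorphisms with weak discontinuities, \emph{Adv. Soviet Math.} 3 (1991), 57--98.

\bibitem{Ko1} S. Koci\'c, Singular continuous phase for Schr\"odinger operators over circle diffeomorphisms with a singularity, mp\_arc 20-95.

\bibitem{Ko2} S. Koci\'c, Singular continuous phase for Schr\"odinger operators over multicritical circle maps, mp\_arc 22-46.

\bibitem{Ko3} S. Koci\'c, Singular continuous phase for Schr\"odinger operators over circle maps with breaks, mp\_arc 22-84.

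\bibitem{Tr} F. Trujillo, On the Hausdorff dimension of invariant measures for multicritical circle maps, arXiv:1910.07239.

\bibitem{Yo} J.-C. Yoccoz, Il n'y a pas de contre-exemple de Denjoy analytique, \emph{C. R. Acad. Sci. Paris} 298 (1984), 141--144.

\end{thebibliography}
\end{document}
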